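\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[The H\"older continuous subsolution theorem]{An elementary proof of the H\"older continuous subsolution theorem for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nguyen's theorem that the complex Monge-Amp\`ere equation with zero boundary data has a H\"older continuous solution whenever it has a H\"older continuous subsolution. The proof uses only the Bedford-Taylor theory of continuous plurisubharmonic functions and needs no capacities. The total mass may be infinite, and a subsolution of exponent $\alpha$ yields a solution of exponent $\alpha/(8n^3)$.
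\end{abstract}

\maketitle

\section{Introduction}

The theory of weak solutions of the complex Monge-Amp\`ere equation began with Bedford and Taylor \cite{BT76}, who solved the Dirichlet problem for continuous densities in strictly pseudoconvex domains. Ko\l odziej proved that a bounded solution exists as soon as there is a bounded subsolution \cite{Ko95}, and that $L^p$ densities with $p>1$ give continuous solutions \cite{Ko98}. H\"older continuity for such densities was first studied in domains by Guedj, Ko\l odziej and Zeriahi \cite{GKZ08}. It is then natural to look for a subsolution theorem in the H\"older class.

Let $\Omega\subset\bC^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary, and let $0<\alpha\le1$. Suppose that a function $\vphi$ and a positive Borel measure $\mu$ on $\Omega$ satisfy
\begin{equation}\label{eq:sub}
\vphi\in PSH(\Omega)\cap C^{0,\alpha}(\bar\Omega),\qquad
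\mu\le(dd^c\vphi)^n,\qquad \vphi|_{\partial\Omega}=0.
\end{equation}
We look for a function $u$ with
\begin{equation}\label{eq:dir}
u\in PSH(\Omega)\cap C^{0,\alpha'}(\bar\Omega),\qquad
(dd^cu)^n=\mu,\qquad u|_{\partial\Omega}=0.
\end{equation}
Zeriahi asked the following \cite[Question 17]{DGZ16}.

\begin{prob}
Does \eqref{eq:sub} imply that \eqref{eq:dir} has a solution for some $\alpha'>0$?
\end{prob}

The main theorem of Nguyen \cite{Ng18} says that it does when $\int_\Omega(dd^c\vphi)^n<+\infty$. He later removed this condition and allowed H\"older continuous boundary data \cite{Ng20}. We give a simpler proof of the result for zero boundary data, with no condition on the mass.

\begin{thm}\label{thm:main}
If \eqref{eq:sub} holds, then \eqref{eq:dir} has a unique solution, with $\alpha'=\alpha/(8n^3)$.
\end{thm}

The proofs in \cite{Ng18,Ng20}, and the later ones for Hessian equations by Benali-Zeriahi \cite{BZ20} and Ko\l odziej-Nguyen \cite{KN20,KN24}, share four steps:
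\begin{enumerate}
\item[(i)] $\mu$ is dominated by capacity, by means of a volume-capacity inequality or an exponential integrability theorem;
\item[(ii)] the capacity method gives a solution and an $L^\infty$--$L^1(\mu)$ stability estimate;
\item[(iii)] an induction with integration by parts and bounds for mixed masses compares the $L^1(\mu)$ norm with the Lebesgue $L^1$ norm;
\item[(iv)] the Jensen formula and a lemma comparing means with suprema give the modulus of continuity.
\end{enumerate}

We replace this scheme by one consequence of the comparison principle, Lemma~\ref{lem:key}, on the sets $E_t=\{u_r-u>t\}$, where $u_r$ is a mollification of $u$. The lemma is applied twice, to a Newtonian potential and to the difference between $\vphi$ and its mollification. Together the two applications show that $\mu(E_t)+|E_t|$ is halved when $t$ increases by a constant times a power of the volume $|E_t|$. Summing a geometric series then bounds $u_r-u$. The estimate is uniform, so it also gives existence, and the subsolution theorem of \cite{Ko95} is not needed. We have not optimised $\alpha'$. Still, the omission of step (iii) removes the factor $(\alpha/3)^n$ or $(\alpha/2)^n$ that this step produces in \cite{Ng18,Ng20,BZ20}.

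Several of our ideas come from earlier work. The closest is \cite{KN20,BZ20} and \cite[Lemma 2.2]{KN24}, where the comparison principle is applied to $\vphi$ and its mollification in order to prove (i). Mollifying the H\"older potential is also the basis of the argument of Dinh and Nguy\^en \cite{DN14}. Lemma~\ref{lem:key} is a level set variant of B\l ocki's inequality \cite{Bl93}. Dinew and Ko\l odziej \cite{DK14} estimate the volume of a set through an auxiliary Monge-Amp\`ere equation; for us the Poisson equation is enough. The iteration is of the De Giorgi type used in \cite{Ko98,GKZ08}, and Wang, Wang and Zhou \cite{WWZ} carried out such an iteration without capacities for $L^p$ densities. The final approximation of $\mu$ is modelled on \cite{Ko95}.

\section{An a priori estimate}

We write $\beta=dd^c|z|^2$, $dV$ for the Lebesgue measure, $|E|$ for the volume of a set, and $[w]_\alpha$ for the H\"older seminorm of $w$ on $\bar\Omega$. Put
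\[
d(z)=\dist(z,\bC^n\setminus\Omega),\qquad \Omega_r=\{d>r\}.
\]
A continuous function $w$ on $\bar\Omega$ which vanishes on $\partial\Omega$ is always extended by zero to $\bC^n$. This does not change its H\"older seminorm. We set $w_r=w*\chi_r$, where $\chi_r\ge0$ is a standard radial mollifier supported in $B(0,r)$. If $w$ is plurisubharmonic in $\Omega$, then on $\Omega_r$ the function $w_r$ is plurisubharmonic and $w_r\ge w$.

The following classical facts are all that we quote from pluripotential theory.
\begin{enumerate}
\item[(A)] (\cite{BT76}, \cite[Chapter III, \S3]{De}) If $a$ is continuous and plurisubharmonic and $T$ is a closed positive current, then $dd^ca\wedge T:=dd^c(aT)$ is closed and positive. For such functions the products $dd^ca_1\wedge\dots\wedge dd^ca_k$ are symmetric, multilinear, and weakly continuous under locally uniform convergence. The Chern-Levine-Nirenberg inequality holds:
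\[
\int_{B(x,r/2)}(dd^ca)^n\le C_n\sup_{B(x,r)}|a|^n .
\]
\item[(B)] (\cite[Theorem A]{BT76}) Let $a,b\in PSH(\Omega)\cap C^0(\bar\Omega)$. If $a\ge b$ on $\partial\Omega$ and $(dd^ca)^n\le(dd^cb)^n$, then $a\ge b$ in $\Omega$.
\item[(C)] (\cite[Theorem D]{BT76}) If $0\le f\in C^0(\bar\Omega)$, then there is $u\in PSH(\Omega)\cap C^0(\bar\Omega)$ with $(dd^cu)^n=f\,dV$ and $u|_{\partial\Omega}=0$.
\end{enumerate}

Theorem~\ref{thm:main} will follow by approximation from the next estimate.

\begin{thm}\label{thm:apriori}
Let $u\in PSH(\Omega)\cap C^0(\bar\Omega)$ vanish on $\partial\Omega$, and suppose that $\vphi$ and $\mu:=(dd^cu)^n$ satisfy \eqref{eq:sub}. Then
\[
[u]_{\alpha'}\le C_*[\vphi]_\alpha,\qquad \alpha'=\frac{\alpha}{8n^3},
\]
where $C_*$ depends only on $\alpha$ and $\Omega$.
\end{thm}

We first recall the comparison principle, in the form we need and with its usual proof. Call a function \emph{admissible} on an open set if it is the difference of two continuous plurisubharmonic functions there.

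\begin{lem}\label{lem:cp}
Let $h$ be admissible on an open set $D$, and let $T$ be a closed positive $(n-1,n-1)$-current on $D$. If $U=\{h>0\}\Subset D$, then $\int_U dd^ch\wedge T\le0$.
\end{lem}

\begin{proof}
Write $h=b-a$ with $a,b$ continuous and plurisubharmonic, and put $c=\max\{a,b-\eps\}$ for $\eps>0$. Then $c=b-\eps$ on the open set $\{h>\eps\}$, and $c-a$ has compact support in $U$. By Stokes' theorem,
\[
\int_{\{h>\eps\}}dd^cb\wedge T\le\int_U dd^cc\wedge T=\int_U dd^ca\wedge T .
\]
Now let $\eps\to0$.
\end{proof}

We turn to the setting of Theorem~\ref{thm:apriori}. After an affine change of scale we may assume that $\Omega\subset B(0,1/2)$, so that $|\Omega|\le1$. Multiplying $u$ and $\vphi$ by a constant, we may also assume that $[\vphi]_\alpha\le1$. By (B) and the maximum principle,
\begin{equation}\label{eq:barrier}
-1\le-d^\alpha\le\vphi\le u\le0\quad\text{on }\bC^n .
\end{equation}
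Below, $C$ denotes constants depending only on $\alpha$ and $\Omega$.

Fix $0<r\le1$. For $t>0$ define
\[
E_t=\{u_r-u>t\},\qquad m(t)=\mu(E_t)+|E_t|.
\]
The sets $E_t$ are open and decrease as $t$ grows. Since $u_r-u\le d^\alpha$ by \eqref{eq:barrier},
\begin{equation}\label{eq:inside}
E_t\Subset\Omega_\delta\quad\text{whenever }t>\delta^\alpha .
\end{equation}

\begin{lem}\label{lem:key}
Let $s,t,\eps>0$, and let $D$ be an open set with $E_t\Subset D\subset\Omega_r$. On $D$, let $g$ be admissible, let $\psi$ be continuous and plurisubharmonic, and let $T$ be a closed positive $(n-1,n-1)$-current. Assume that
\[
|g|\le\eps,\qquad|\psi|\le1,\qquad T\le(dd^c\psi)^{n-1}.
\]
If $\sigma_1,\sigma_2$ are positive measures on $D$ with $\sigma_1\le\sigma_2+dd^cg\wedge T$, then
\[
\sigma_1(E_{t+2ns})\le\sigma_2(E_t)+\eps s^{-n}\mu(E_t).
\]
\end{lem}

\begin{proof}
Let $\tau\ge t$, let $h$ be admissible on $D$ with $|h|\le1$, and let $S$ be a closed positive $(n-1,n-1)$-current on $D$. The set
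\[
U=\{z\in D:\ u_r-u+sh>\tau+s\}
\]
satisfies $E_{\tau+2s}\subset U\subset E_\tau\Subset D$. Since $dd^cu_r\ge0$ on $D$, Lemma~\ref{lem:cp} gives
\begin{equation}\label{eq:trade}
s\int_U dd^ch\wedge S\le\int_U dd^cu\wedge S\le\int_{E_\tau}dd^cu\wedge S .
\end{equation}
For $0\le k\le n-1$ put
\[
I_k=\int_{E_{t+2ks}}(dd^cu)^{n-k}\wedge(dd^c\psi)^k .
\]
For $k\le n-2$, take $h=\psi$, $\tau=t+2ks$ and $S=(dd^cu)^{n-k-1}\wedge(dd^c\psi)^k$ in \eqref{eq:trade}. This gives $sI_{k+1}\le I_k$, and hence $I_{n-1}\le s^{1-n}\mu(E_t)$.

Finally take $h=g/\eps$, $\tau=t+2(n-1)s$ and $S=T$. For the corresponding set $U$ we get
\[
\sigma_1(E_{t+2ns})\le\sigma_1(U)\le\sigma_2(U)+\int_U dd^cg\wedge T
\le\sigma_2(E_t)+\eps s^{-1}I_{n-1}. \qedhere
\]
\end{proof}

Two applications of this lemma give the decay of $m$.

\begin{prop}\label{prop:half}
Put $\kappa=\alpha/(6n^3)$. There is $A>0$, depending only on $\alpha$ and $\Omega$, such that
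\[
m\bigl(t+A|E_t|^\kappa\bigr)\le\tfrac12\,m(t)\quad\text{for all }t>r^\alpha .
\]
\end{prop}

\begin{proof}
We may assume that $E_t\neq\emptyset$. Set
\[
\delta=|E_t|^{1/(6n^2)}\in(0,1],\qquad s=B\delta^{\alpha/n}=B|E_t|^\kappa,
\]
where $B\ge1$ will be chosen at the end. The constants $C$ do not depend on $B$.

\emph{The volume.} Choose $\eta\in C_c^\infty(E_t)$ with $0\le\eta\le1$ and $\eta=1$ on $E_{t+2ns}$. Let $g=G*\eta$ be its Newtonian potential, normalised so that $dd^cg\wedge\beta^{n-1}=\eta\,dV$. The kernel $G$ is a multiple of $|z|^{2-2n}$, or of $\log|z|$ if $n=1$. It therefore belongs to $L^{2n/(2n-1)}(B(0,1))$, and H\"older's inequality gives
\[
|g|\le C|E_t|^{1/(2n)}=C\delta^{3n}\quad\text{on }\Omega .
\]
As $g$ is smooth on $\bC^n$, it is admissible on $\Omega$. By \eqref{eq:inside} we can apply Lemma~\ref{lem:key} with $D=\Omega_r$, $\psi=|z|^2$, $T=\beta^{n-1}$, $\sigma_1=\eta\,dV$ and $\sigma_2=0$. We obtain
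\begin{equation}\label{eq:vol}
|E_{t+2ns}|\le C\delta^{3n}s^{-n}\mu(E_t).
\end{equation}

\emph{The measure $\mu$.} Let $D=\Omega_{\max\{r,\delta\}}$, on which $\vphi_\delta$ is plurisubharmonic. Since $t>r^\alpha$ and $s\ge\delta^\alpha$, \eqref{eq:inside} gives $E_{t+2ns}\Subset D$. This time take
\[
g=\vphi-\vphi_\delta,\qquad\psi=1+\vphi+\vphi_\delta,\qquad
T=\sum_{k=0}^{n-1}(dd^c\vphi)^k\wedge(dd^c\vphi_\delta)^{n-1-k}.
\]
Then $|g|\le\delta^\alpha$ and $|\psi|\le1$, and $T\le(dd^c\psi)^{n-1}$ by the binomial formula. The second derivatives of $\vphi_\delta$ are bounded by $C\delta^{-2}$, so on $D$ we have
\[
\mu\le(dd^c\vphi)^n=(dd^c\vphi_\delta)^n+dd^cg\wedge T\le C\delta^{-2n}dV+dd^cg\wedge T .
\]
Lemma~\ref{lem:key}, with $t+2ns$ in place of $t$, yields
\begin{equation}\label{eq:mass}
\mu(E_{t+4ns})\le C\delta^{-2n}|E_{t+2ns}|+\delta^\alpha s^{-n}\mu(E_t).
\end{equation}

We also have $|E_{t+4ns}|\le\delta^{-2n}|E_{t+2ns}|$. Adding this to \eqref{eq:mass} and using \eqref{eq:vol} and $\delta^n\le\delta^\alpha$, we find
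\[
m(t+4ns)\le C(\delta^n+\delta^\alpha)s^{-n}\mu(E_t)\le2CB^{-n}m(t).
\]
It remains to choose $B$ with $B^n\ge4C$ and to put $A=4nB$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:apriori}]
We iterate the proposition from the level $t_0=2r^\alpha$, and we need two bounds at this level.

The collar $N=\{z\in\bC^n:\dist(z,\partial\Omega)\le r\}$ has volume at most $Cr$. Outside $N$ we have $u_r-u\ge0$. On $N$ we have $u_r-u\ge u_r\ge-(2r)^\alpha\ge-t_0$, by \eqref{eq:barrier}. Since $\int_{\bC^n}(u_r-u)\,dV=0$, it follows that $t_0|E_{t_0}|\le t_0|N|$. Next, $E_{t_0}\subset\Omega_r$ can be covered by at most $Cr^{-2n}$ balls $B(x,r/2)$ with $x\in\Omega_r$. By (A), each of them has $\mu$-measure at most $C$. Thus
\begin{equation}\label{eq:start}
|E_{t_0}|\le Cr,\qquad m(t_0)\le Cr^{-2n}.
\end{equation}

Define $t_{j+1}=t_j+A|E_{t_j}|^\kappa$. Proposition~\ref{prop:half} gives $m(t_j)\le2^{-j}m(t_0)$. Hence, with $\theta=1/(14n+7)$,
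\[
|E_{t_j}|\le|E_{t_0}|^{1-\theta}\,m(t_j)^\theta\le C\,2^{-j\theta}r^{1-(2n+1)\theta}=C\,2^{-j\theta}r^{6/7}.
\]
So the $t_j$ increase to a limit
\[
t_\infty\le2r^\alpha+Cr^{6\kappa/7}\sum_{j\ge0}2^{-j\theta\kappa}\le Cr^\gamma,
\qquad\gamma:=\frac{\alpha}{7n^3}.
\]
The open set $E_{t_\infty}$ lies in every $E_{t_j}$, so it has volume zero and is empty. Together with $u_r-u\ge-t_0$, this proves that
\[
|u_r-u|\le Cr^\gamma\quad\text{on }\bC^n,\ \text{for every }0<r\le1 .
\]

Since $|u|\le1$, we have $|\nabla u_r|\le C/r$. For distinct $x,y\in\bar\Omega$ we take $r=|x-y|^{1/(1+\gamma)}$ and get
\[
|u(x)-u(y)|\le Cr^\gamma+C\,\frac{|x-y|}{r}\le C|x-y|^{\gamma/(1+\gamma)}.
\]
Finally, $\gamma/(1+\gamma)=\alpha/(7n^3+\alpha)\ge\alpha/(8n^3)$.
\end{proof}

We can now construct the solution for a general measure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from (B). For existence we may assume that $\vphi\not\equiv0$, so that $\vphi<0$ in $\Omega$, and that $[\vphi]_\alpha=1$. Let $\cS$ be the set of measures $(dd^cu)^n$, where $u$ is plurisubharmonic in $\Omega$, continuous on $\bar\Omega$, zero on $\partial\Omega$, and $[u]_{\alpha'}\le2C_*$. By the Arzel\`a-Ascoli theorem and (A), the limit of a weakly convergent sequence in $\cS$ belongs to $\cS$. We have to show that $\mu\in\cS$.

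Let $f\in C^0_c(\Omega)$ with $0\le f\le1$. Take $\eps>0$ so small that $\vphi<-5\eps^\alpha$ on $\supp f$, and put
\[
\tilde\vphi=\max\{2\vphi,\ \vphi_\eps-4\eps^\alpha\}.
\]
Recall that $|\vphi_\eps-\vphi|\le\eps^\alpha$. Hence $\tilde\vphi=2\vphi$ on $\{\vphi>-3\eps^\alpha\}$, which is a neighbourhood of $\bar\Omega\setminus\Omega_\eps$. It follows that $\tilde\vphi$ is plurisubharmonic in $\Omega$ and vanishes on $\partial\Omega$. Clearly $[\tilde\vphi]_\alpha\le2$. Moreover $\tilde\vphi=\vphi_\eps-4\eps^\alpha$ near $\supp f$, so
\[
0\le f\,(dd^c\vphi_\eps)^n\le(dd^c\tilde\vphi)^n .
\]
The measure $f\,(dd^c\vphi_\eps)^n$ has a continuous density on $\bar\Omega$. By (C) and Theorem~\ref{thm:apriori} it belongs to $\cS$. Letting $\eps\to0$, we get $f\,(dd^c\vphi)^n\in\cS$.

By the Radon-Nikodym theorem, $\mu=F\,(dd^c\vphi)^n$ with $0\le F\le1$. Choose $f_j\in C^0_c(\Omega)$ with $0\le f_j\le1$ and $f_j\to F$ in $L^1_{\rm loc}(\Omega,(dd^c\vphi)^n)$. Then $f_j\,(dd^c\vphi)^n\to\mu$ weakly, and so $\mu\in\cS$.
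\end{proof}

\begin{remark}
Strict pseudoconvexity was used only through (C). In Theorem~\ref{thm:apriori} the geometry of the bounded domain $\Omega$ enters only through the bound $|N|\le Cr$ for the collar.
\end{remark}

\begin{thebibliography}{GKZ08}

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BZ20]{BZ20} A. Benali and A. Zeriahi, \emph{The H\"older continuous subsolution theorem for complex Hessian equations}, J. \'Ec. polytech. Math. \textbf{7} (2020), 981--1007; arXiv:2004.06952.

\bibitem[Bl93]{Bl93} Z. B\l ocki, \emph{Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. \textbf{41} (1993), 151--157.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[DGZ16]{DGZ16} S. Dinew, V. Guedj and A. Zeriahi, \emph{Open problems in pluripotential theory}, Complex Var. Elliptic Equ. \textbf{61} (2016), 902--930.

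\bibitem[DK14]{DK14} S. Dinew and S. Ko\l odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE \textbf{7} (2014), 227--244.

\bibitem[DN14]{DN14} T.-C. Dinh and V.-A. Nguy\^en, \emph{Characterization of Monge-Amp\`ere measures with H\"older continuous potentials}, J. Funct. Anal. \textbf{266} (2014), 67--84.

\bibitem[GKZ08]{GKZ08} V. Guedj, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. \textbf{40} (2008), 1070--1080.

\bibitem[Ko95]{Ko95} S. Ko\l odziej, \emph{The range of the complex Monge-Amp\`ere operator, II}, Indiana Univ. Math. J. \textbf{44} (1995), 765--782.

\bibitem[Ko98]{Ko98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[KN20]{KN20} S. Ko\l odziej and N. C. Nguyen, \emph{An inequality between complex Hessian measures of H\"older continuous $m$-subharmonic functions and capacity}, in: Geometric Analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020.

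\bibitem[KN24]{KN24} S. Ko\l odziej and N. C. Nguyen, \emph{A remark on the H\"older regularity of solutions to the complex Hessian equation}, arXiv:2407.13130.

\bibitem[Ng18]{Ng18} N. C. Nguyen, \emph{On the H\"older continuous subsolution problem for the complex Monge-Amp\`ere equation}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1703.01549.

\bibitem[Ng20]{Ng20} N. C. Nguyen, \emph{On the H\"older continuous subsolution problem for the complex Monge-Amp\`ere equation, II}, Anal. PDE \textbf{13} (2020), 435--453.

\bibitem[WWZ]{WWZ} J. Wang, X.-J. Wang and B. Zhou, \emph{A priori estimate for the complex Monge-Amp\`ere equation}, arXiv:2003.06059.

\end{thebibliography}

\end{document}
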